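\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Weakly reflective submanifolds beyond $s$-representations]
{Weakly reflective submanifolds of spheres beyond $s$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact weakly reflective hypersurfaces of spheres,
without assuming homogeneity, and the weakly reflective orbits of
codimension two of arbitrary orthogonal representations.
Exactly one of these submanifolds is not an orbit of an $s$-representation.
In any codimension, we prove that a compact submanifold whose isotropy groups
are transitive on its normal spheres belongs to an isoparametric family.
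\end{abstract}

\maketitle

\section{Introduction}

A submanifold is weakly reflective if each normal vector is reversed
by an ambient isometry which fixes its foot point and preserves the submanifold.
Ikawa-Sakai-Tasaki \cite{IST} introduced this notion, showed that it implies
austerity, and determined the weakly reflective orbits of irreducible
$s$-representations.
Later work of Ohno \cite{Ohno} and Morimoto \cite{Morimoto}
gave weakly reflective orbits of Hermann actions and of actions on Hilbert spaces.
In these classifications and constructions the action is given in advance.
The definition, however, mentions neither a symmetric pair nor a transitive group.
Indeed Choe-Hoppe \cite{CH}, who studied the same condition for hypersurfaces
under the name \emph{helicoidal}, showed that it is satisfied by the
inhomogeneous, singular hypersurface $\det=0$.
It is therefore natural to ask whether the list of \cite{IST} remains complete
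among all compact submanifolds of spheres.

We answer this question for hypersurfaces.
A compact embedded weakly reflective hypersurface of a sphere is a great hypersphere,
a Clifford hypersurface with two equal factors, or one of the four minimal
Cartan hypersurfaces (Theorem~\ref{thm:hypersurface}).
Thus both hypotheses of \cite{IST}, that the submanifold is an orbit and that
the representation is an $s$-representation, can be dropped in codimension one.
The proof applies in every codimension, provided that the isotropy groups
are transitive on the normal spheres.
Such a submanifold of codimension at least two is focal to an isoparametric
hypersurface, and it is a singular orbit of an $s$-representation of rank two
apart from two types of multiplicities (Theorem~\ref{thm:transitive}).

One might hope that every weakly reflective orbit is an orbit of an
$s$-representation. This is false, and we determine exactly how it first fails.
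Among the orbits of codimension two of all orthogonal representations
there is precisely one exception, a $5$-dimensional submanifold of $S^7$
(Theorem~\ref{thm:codim2}).
We do not obtain a classification in all codimensions.
When the isotropy groups are not transitive on the normal spheres,
our results do not cover inhomogeneous submanifolds, or orbits of codimension
at least three.

Since no root system is available, our method differs from that of \cite{IST}.
The reflections force all shortest returns along doubly normal geodesics
to have one and the same length.
A rigidity property of exact Lagrangian submanifolds, which goes back to
Viterbo \cite{Viterbo} and which we deduce from a theorem of
Guillermou \cite{Guillermou}, then shows that every normal geodesic is doubly normal.
Finally, theorems of Kempf-Ness \cite{KN} and Luna \cite{Luna}
yield an invariant polynomial with only real zeros on normal geodesics,
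and this polynomial turns out to be a function of the distance from the submanifold.

Section 2 contains definitions and the known classifications that we use.
Section 3 is devoted to normal geodesics.
In Section 4 we prove the theorems on hypersurfaces and on submanifolds
with transitive isotropy groups, and in Section 5 we treat orbits of codimension two.
Section 6 gives an application to projective spaces and discusses the hypotheses.

\section{Definitions and fundamental results}

Let $S$ be the unit sphere of a Euclidean space $V$.
By a \emph{submanifold} we mean a compact, connected, embedded smooth submanifold
$M\subset S$ with $0<\dim M<\dim S$.
We write $T_x^\perp M$ for its normal space in $S$,
$h$ for its second fundamental form and $A_\xi$ for its shape operators.
We put
$$
G=\{g\in O(V)\mid gM=M\}.
$$
This is a compact Lie group. Its identity component is denoted by $G^0$
and its Lie algebra by $\mathfrak g$.

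\begin{dfn}\rm
$M$ is \emph{weakly reflective} \cite{IST} if for all $x\in M$ and
$\xi\in T_x^\perp M$ there is $\sigma\in G_x$ with $\sigma\xi=-\xi$.
We call $M$ \emph{normally transitive} if for all $x\in M$ the group $G_x$
is transitive on the unit sphere of $T_x^\perp M$.
\end{dfn}

A normally transitive submanifold is weakly reflective,
and for hypersurfaces the two conditions coincide.
Singular orbits of cohomogeneity one actions are normally transitive
(see \cite[Section 2]{IST}, where the observation is credited to Podest\`a).
A weakly reflective submanifold is austere \cite{IST},
hence minimal and real analytic.

\begin{thm}[{\cite[Theorem 4.1]{IST}}]\label{thm:IST}
The weakly reflective orbits of irreducible $s$-representations are,
up to scaling, the orbits through a restricted root and the orbits through
the following vectors:
$2e_1-e_2-e_3$ and $e_1+e_2-2e_3$ in type $A_2$,
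$e_1+e_2-e_3-e_4$ in type $A_3$,
$e_1$ in type $D_l$, and $e_1+e_2+e_3\pm e_4$ in type $D_4$.
\end{thm}

In rank at least two, each of these vectors is orthogonal to some root,
except for the roots of $A_2$.
So the only principal orbits in this list are the root orbits of type $A_2$.
These are the minimal Cartan hypersurfaces in $S^4$, $S^7$, $S^{13}$ and $S^{25}$.

A hypersurface of $S$ is \emph{isoparametric} if its principal curvatures are constant.
Its parallel hypersurfaces and its two focal submanifolds fill $S$ \cite{Munzner}.
The homogeneous ones are the principal orbits of the
$s$-representations of rank two, reducible ones included \cite{HsL}.
The next theorem is due to Kramer when the focal submanifold is $2$-connected
and there are four principal curvatures, and to Wolfrom in the remaining cases.
It is stated in this form in the introduction of \cite{Kramer}.

\begin{thm}[\cite{Kramer}, \cite{Wolfrom}]\label{thm:KW}
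If the group of isometries of $S$ preserving an isoparametric hypersurface
is transitive on one of the focal submanifolds, then the hypersurface is
homogeneous, or it is of Clifford type \cite{FKM} with multiplicities
$(8,7)$ or $(3,4r-4)$.
\end{thm}

We call a plane in $V$, and the corresponding great circle, \emph{horizontal}
if it has a basis $p,v$ with $\langle Xp,v\rangle=0$ for all $X\in\mathfrak g$.
Every basis of the plane then has this property.
In other words, a great circle which is orthogonal to one $G$-orbit
is orthogonal to all the orbits that it meets.

\begin{lem}\label{lem:tangent}
If $M$ is weakly reflective, then every horizontal great circle
tangent to $M$ lies in $M$.
\end{lem}

\begin{proof}
Let $v\in T_yM$ be a unit vector orthogonal to $Gy$, and let $\gamma$ be
the geodesic of $M$ with initial vector $v$.
By the slice theorem, $G_{\gamma(s)}=(G_y)_v$ for small $s\neq0$.
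This group fixes $\gamma$ pointwise, so it fixes the normal vector
$h(\gamma'(s),\gamma'(s))$. By weak reflectivity this vector vanishes.
Thus $\gamma$ is a great circle near $s=0$, and hence everywhere by analyticity.
\end{proof}

\begin{lem}\label{lem:L}
Let $M$ be weakly reflective, let $L$ be a principal isotropy group of
the action of $G$ on $M$, and let $V^L$ be its space of fixed vectors.
If $M$ is not an orbit of $G$, then $M=G(V^L\cap S)$.
\end{lem}

\begin{proof}
Every isotropy group on $M$ contains a conjugate of $L$,
so $M\subset G(V^L\cap S)$.
If $\dim V^L=1$, then $M$ consists of at most two orbits, hence of one.
Thus $\dim V^L\ge2$, and the sphere $V^L\cap S$ is connected.
Take $x\in M$ with $G_x=L$. Since $L$ fixes no nonzero normal vector at $x$,
the component of $M\cap V^L$ through $x$ is a closed submanifold of
$V^L\cap S$ of full dimension. It is therefore the whole of $V^L\cap S$.
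\end{proof}

\section{Normal geodesics}

In this section $M$ is normally transitive.
Let $E$ be its unit normal bundle and $\rho$ the distance from $M$.
For $e=(x,\xi)\in E$ we put $-e=(x,-\xi)$ and
$$
c_e(t)=\cos t\;x+\sin t\;\xi,\qquad Z(e)=\{t\in\mathbf R\mid c_e(t)\in M\}.
$$
The circle $c_e$ is horizontal and does not lie in $M$.
By Lemma~\ref{lem:tangent} it is nowhere tangent to $M$, so $Z(e)$ is discrete.
Let $t_1(e)$ be the least positive element of $Z(e)$,
and let $D(e)$ be the number of its elements in $[0,2\pi)$.
Our aim is the following.

\begin{pro}\label{pro:return}
There is a positive integer $D$ such that, with $\delta=2\pi/D$,
we have $Z(e)=\delta\mathbf Z$ for every $e\in E$,
and $c_e$ is normal to $M$ at each of these times.
\end{pro}

\begin{lem}\label{lem:stable}
The function $t_1$ is continuous and the function $D$ is constant on $E$.
\end{lem}

\begin{proof}
Let $r_0$ be small. At a point $p=\cos s\;y+\sin s\;\xi$ with
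$(y,\xi)\in E$ and $0<s<r_0$, the Hessian of $\rho$ preserves the decomposition
$$
T_pS=\mathbf R\nabla\rho\oplus(T_y^\perp M\cap\xi^\perp)\oplus T_yM.
$$
It vanishes on the first summand, and on the third it equals
$-(\sin s+\cos s\,A_\xi)(\cos s-\sin s\,A_\xi)^{-1}$,
which is bounded by a constant $C$.
The second summand is tangent to the orbit $G_yp$,
so a horizontal circle has no component in it.
Hence $u=\rho\circ c_e$ satisfies $|u''|\le C$ wherever $0<u<r_0$.
At a zero of $u$ the left and right derivatives are $-b$ and $b$,
where $b>0$ is the length of the normal component of $c_e'$.
Therefore
\begin{equation}\label{eq:lip}
|u'|\mbox{ is $C$-Lipschitz on every interval on which }u<r_0.
\end{equation}

Let $t_0\in Z(e_0)$, let $b$ be as above, and let $\eta>0$ be small,
with $2C\eta<b/2$.
For all $e$ near $e_0$ we have $u<r_0$ on $[t_0-\eta,t_0+\eta]$ and
$$
u'(t_0-\eta)<-b/2,\qquad u'(t_0+\eta)>b/2.
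$$
By (\ref{eq:lip}), $|u'|$ does not vanish on this interval.
So $u'$ changes sign exactly at the zeros of $u$, always from negative to positive.
It follows that $Z(e)$ has exactly one element in the interval.
Away from such intervals, $c_e$ avoids $M$ for $e$ near $e_0$ by compactness.
Thus $t_1$ is continuous and $D$ is locally constant.
Finally $D(-e)=D(e)$, and $E$ is either connected or has two components
exchanged by $e\mapsto-e$.
\end{proof}

The next lemma is a form of the nondegeneracy of Viterbo's spectral distance
\cite{Viterbo}, \cite{AGHIV}.
Since we need it for arbitrary exact Lagrangian submanifolds, we include a proof.
We denote by $\theta$ the Liouville form and by $0_B$ the zero section of $T^*B$.

\begin{lem}\label{lem:lagrangian}
Let $B$ be a compact connected manifold, and let $\Lambda\subset T^*B$ be a compact
connected embedded Lagrangian submanifold with $\theta|_\Lambda=d\tau$.
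If $\tau$ is constant on $\Lambda\cap0_B$, then $\Lambda=0_B$.
\end{lem}

\begin{proof}
We may assume that $\tau=0$ on $W=\Lambda\cap0_B$, which we regard as a subset of $B$.
Put $\mathbf k=\mathbf Z/2$.
Guillermou's quantization theorem (\cite{Guillermou12}, \cite{Guillermou})
gives a complex of sheaves $F$ of $\mathbf k$-vector spaces on
$B\times\mathbf R$ which is zero for $t\ll0$,
is the constant sheaf $\mathbf k$ for $t\gg0$,
and whose microsupport outside the zero section is
$$
\{(y,-\tau(y,w);\lambda w,\lambda)\mid (y,w)\in\Lambda,\ \lambda>0\}.
$$
Let $p:B\times\mathbf R\to\mathbf R$ be the projection.
By \cite[Proposition 5.4.4]{KS}, the microsupport of $Rp_*F$ outside the zero section
is contained in $\{(0;\lambda)\mid\lambda>0\}$.
Hence $Rp_*F$ vanishes on $(-\infty,0)$, it is constant on $(0,\infty)$,
and its stalk at $0$ maps isomorphically to the stalks at positive times.

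Put $F'=(R\Gamma_{B\times[0,\infty)}F)|_{B\times\{0\}}$.
By the definition of the microsupport, $F'$ is supported in $W$.
By proper base change and the preceding paragraph,
$$
H^*(B;F')\cong H^*\bigl((R\Gamma_{[0,\infty)}Rp_*F)_0\bigr)
\cong H^*\bigl((Rp_*F)_0\bigr)\cong H^*(B;\mathbf k).
$$
These isomorphisms are induced by restriction and by forgetting supports,
so they are linear over $H^*(B;\mathbf k)$.
Suppose that there is a point $y\in B\setminus W$.
Then $H^*(B;F')=H^*(B\setminus\{y\};F')$, and the top class of $B$ vanishes
on $B\setminus\{y\}$. So this class annihilates $H^*(B;F')$,
although it does not annihilate $1\in H^*(B;\mathbf k)$.
This contradiction shows that $0_B\subset\Lambda$.
Both manifolds are compact, connected and of the same dimension, so they coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:return}]
By Lemma~\ref{lem:stable} and the compactness of $E$, the length of the normal
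component of $c_e'(t_1(e))$ has a positive lower bound.
By (\ref{eq:lip}) there is $\eta>0$ such that $(\rho\circ c_e)'$ is negative,
and uniformly bounded away from zero, on $[t_1(e)-\eta,t_1(e))$.
Fix a small $\varepsilon>0$ and put $B=\rho^{-1}(\varepsilon)$.
Then $c_e$ crosses $B$ transversally at a unique time $\tau(e)$ in this interval,
and $\tau$ is smooth by the implicit function theorem. Define
$$
\iota:E\to T^*B,\qquad
\iota(e)=\bigl(c_e(\tau(e)),\ \langle c_e'(\tau(e)),\cdot\rangle|_{TB}\bigr).
$$

We claim that $\iota$ is an embedding.
If $w$ is the component of $c_e'(\tau(e))$ tangent to $B$, then $|w|<1$ and
$$
c_e'(\tau(e))=w-\sqrt{1-|w|^2}\,\nabla\rho.
$$
So it suffices to consider the map $e\mapsto c_e'(\tau(e))$
into the unit tangent bundle of $S$.
It is an immersion, because the geodesic flow is nowhere tangent to $E$.
It is injective, because $e$ is recovered by following the geodesic backwards
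until it first meets $M$. This proves the claim.

A variation field of the geodesics $c_e$, $e\in E$, is orthogonal to $c_e'$.
Hence $\iota^*\theta=d\tau$.
As $\dim E=\dim B$, each component of $E$ is mapped onto an exact Lagrangian
submanifold of the cotangent bundle of a component of $B$.

Suppose that $\iota(e)\in0_B$. Then $c_e$ is normal to $B$ at the time $\tau(e)$,
so it is normal to $M$ at the time $t_1(e)=\tau(e)+\varepsilon$.
Weak reflectivity at $c_e(0)$ and at $c_e(t_1(e))$ shows that $Z(e)$ is symmetric
about $0$ and about $t_1(e)$. Therefore
\begin{equation}\label{eq:spacing}
Z(e)=t_1(e)\mathbf Z,\qquad t_1(e)=2\pi/D.
\end{equation}
Thus $\tau$ has the constant value $2\pi/D-\varepsilon$ on $\iota^{-1}(0_B)$.
By Lemma~\ref{lem:lagrangian}, $\iota(E)\subset0_B$.
Consequently (\ref{eq:spacing}) holds for every $e$, and $c_e$ is normal to $M$
at the time $\delta$. Iteration gives the assertion for all multiples of $\delta$.
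\end{proof}

It follows that
$$
\Phi(e)=(c_e(\delta),c_e'(\delta))
$$
defines a diffeomorphism of $E$ with $\Phi^D=\mathrm{id}$.

\section{Weakly reflective hypersurfaces and normally transitive submanifolds}

We now state the first two main results.

\begin{thm}\label{thm:hypersurface}
A compact connected embedded hypersurface of a sphere is weakly reflective
if and only if it is congruent to one of the following:
\begin{enumerate}
\item a great hypersphere,
\item $S^n(1/\sqrt2)\times S^n(1/\sqrt2)$ in $S^{2n+1}$,
\item the minimal Cartan hypersurface in $S^4$, $S^7$, $S^{13}$ or $S^{25}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:transitive}
A normally transitive submanifold of codimension at least two
is a focal submanifold of an isoparametric hypersurface
whose other focal submanifold is homogeneous.
In particular it is one of the following:
\begin{enumerate}
\item a singular orbit of an $s$-representation of rank two,
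\item a focal submanifold of Clifford type with multiplicities $(8,7)$ or $(3,4r-4)$.
\end{enumerate}
\end{thm}

Inhomogeneous submanifolds do occur in the second case (Example~\ref{ex:OT}).
In the next three statements, $M$ is normally transitive and is not an orbit of $G$.
By Lemma~\ref{lem:L}, $M=-M$ and the cone over $M$ is $\hat M=GV^L$.

\begin{lem}\label{lem:polynomial}
There is a nonzero homogeneous $G$-invariant polynomial $f\ge0$ on $V$
whose zero set is $\hat M$, and whose restriction to every horizontal plane
not contained in $\hat M$ is a product of real linear forms.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $G$-invariant real polynomials which vanish on $\hat M$.
The set $\hat M$ is semialgebraic of positive codimension,
so some nonzero polynomial vanishes on it.
Averaging its square over $G$, we see that $I\ne0$.
Let $f_0$ be a greatest common divisor of $I$ in $\mathbf R[V]$.
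It is homogeneous, and $f_0\circ g=\pm f_0$ for $g\in G$. We put $f=f_0^2$.

First we show that $f$ vanishes on $\hat M$.
For $y\in\hat M\setminus\{0\}$, the group $G_y$ is transitive on the spheres
in the normal space of $\hat M$ at $y$.
So each $q\in I$ has an expansion
\begin{equation}\label{eq:expansion}
q(y+\xi)=\sum_{i\ge1}b_i(y)|\xi|^{2i}\qquad(\xi\perp T_y\hat M)
\end{equation}
with analytic coefficients.
Choose $q_0\in I$ for which the first index $i$ with $b_i\not\equiv0$
is as small as possible, and a point $x$ at which this coefficient is not zero.
Then $q/q_0$ is analytic near $x$ for every $q\in I$.
By faithful flatness of the completion, $q_0$ divides every $q\in I$
in the local ring of $\mathbf R[V]$ at $x$.
Hence $f_0$ and $q_0$ differ by a unit of this ring.
So $f$ vanishes on $\hat M$ near $x$, and by analyticity on all of $\hat M$.

Next we prove the following claim:
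\emph{if $p,v\in V$ satisfy $\langle Xp,v\rangle=0$ for all $X\in\mathfrak g$
and $f(p+\sqrt{-1}v)=0$, then $p,v\in gV^L$ for some $g\in G$.}

Put $z=p+\sqrt{-1}v$. The first hypothesis says that $z$ is a critical point
of the Hermitian norm on its orbit under the complexification $G^{\mathbf C}$.
By the Kempf-Ness theorem (\cite{KN}, \cite{Schwarz}) this orbit is closed,
and the isotropy group of $z$ is the complexification of $G_z=G_p\cap G_v$.
By Luna's slice theorem \cite{Luna}, there is a $G^{\mathbf C}$-invariant polynomial $q$
with $q(z)\ne0$ such that the isotropy group of each point of $\{q\ne0\}$
is conjugate to a subgroup of $(G_z)^{\mathbf C}$.
All elements of $I$ vanish at $z$, since they are divisible by $f_0$.
So the real and imaginary parts of $q|_V$ are not both in $I$,
and $q$ does not vanish identically on $\hat M=GV^L$.
Hence $L$ is conjugate in $G^{\mathbf C}$ to a subgroup of $(G_z)^{\mathbf C}$,
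and, being compact, to a subgroup of $G_z$.
By the Cartan decomposition, subgroups of $G$ which are conjugate in
$G^{\mathbf C}$ are conjugate in $G$. The claim follows.

Taking $v=0$, we see that the real zeros of $f$ lie in $\hat M$.
If $\Pi$ is a horizontal plane not contained in $\hat M$, the claim shows that
$f$ has no zero in $\Pi\otimes\mathbf C$ with linearly independent real and
imaginary parts. So the binary form $f|_\Pi$ splits into real linear factors.
\end{proof}

\begin{pro}\label{pro:isoparametric}
On $S$ we have $\rho\le\delta/2$ and $f=a(1-\cos D\rho)^m$
for a constant $a>0$ and a positive integer $m$.
The tubes of small radius around $M$ are isoparametric.
\end{pro}

\begin{proof}
Expand $f$ as in (\ref{eq:expansion}), and let $b_m$ be the first coefficient
which is not identically zero.
Since $\Phi$ is a diffeomorphism of finite order, there is a dense set of $e\in E$
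for which $b_m$ vanishes at none of the points $c_e(i\delta)$, $i\in\mathbf Z$.
For such $e$, Proposition~\ref{pro:return} shows that the real zeros of $f\circ c_e$
are the multiples of $\delta$, each of order $2m$.
By Lemma~\ref{lem:polynomial}, $f\circ c_e$ is a constant times a product of
factors $\sin(t-t_i)$ with real $t_i$.
It is thus determined by its real zeros up to a constant, and
\begin{equation}\label{eq:f}
f(c_e(t))=a(e)(1-\cos Dt)^m.
\end{equation}
By continuity this holds for all $e\in E$, with the smooth function
$a(e)=2^{-m}f(c_e(\delta/2))$.
This function is invariant under $\Phi$ and under $G$.
In particular it is constant on each fibre of $E\to M$.

We show that $a$ is constant. Let $e=(x,\xi)$ and $A_\xi w=\cot\vartheta\;w$
with $0<\vartheta<\pi$.
Let $\tilde w\in T_eE$ be the lift of $w$ given by the normal connection.
The corresponding variation field along $c_e$ is
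$(\cos t-\cot\vartheta\,\sin t)\,w$, which vanishes at $t=\vartheta$.
Differentiating (\ref{eq:f}) at this time, we obtain
$$
da(\tilde w)\,(1-\cos D\vartheta)^m=0.
$$
If $\vartheta\notin\delta\mathbf Z$, this gives $da(\tilde w)=0$.
If $\vartheta=i\delta$, then $d\Phi^i(\tilde w)$ is tangent to a fibre of $E\to M$,
and again $da(\tilde w)=da(d\Phi^i(\tilde w))=0$.
The vectors $\tilde w$ and the fibre directions span $T_eE$, and $a(-e)=a(e)$.
Hence $a$ is constant.

Every $p\in S$ equals $c_e(\rho(p))$ for some $e$, and $\rho(p)\le\delta/2$
because $c_e(\delta)\in M$. This proves the formula for $f$, and $a>0$ since $f\ne0$.
The function $1-\cos Dt$ is injective on $[0,\delta/2]$.
Comparing with (\ref{eq:f}), we get $\rho(c_e(t))=t$ for all $e$ and
$0\le t\le\delta/2$.

Call $t$ a focal time of $e$ if the map $e'\mapsto c_{e'}(t)$ is not an immersion at $e$.
As $c_e$ minimizes the distance from $M$ up to the time $\delta/2$,
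no $e$ has a focal time in $(0,\delta/2)$.
If $t$ is a focal time of $e$, then $t-\delta$ is one of $\Phi(e)$
and $-t$ is one of $-e$.
So all focal times lie in $(\delta/2)\mathbf Z$.
The eigenvalues of $A_\xi$ are cotangents of focal times, and therefore lie
in a fixed finite set. By continuity they are locally constant on $E$,
with their multiplicities. Hence the tubes have constant principal curvatures.
\end{proof}

The following statement is also an instance of Wilking's soul lemma for
orbit spaces with boundary \cite{Wilking}. Here it follows directly from
Lemma~\ref{lem:polynomial}.

\begin{lem}\label{lem:soul}
The set $P=\rho^{-1}(\delta/2)$ is a single orbit of $G$.
\end{lem}

\begin{proof}
Otherwise let $c:[0,s_0]\to S$ be a shortest geodesic between two orbits in $P$.
It is horizontal and does not lie in $M$.
By Lemma~\ref{lem:polynomial}, $\log(f\circ c)$ is strictly concave
between consecutive zeros of $f\circ c$.
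Since $f|_S$ attains its maximum at both ends, $c$ meets $M$
at an interior point $y$.
The group $G_y$ fixes the tangent vector of $c$ at $y$,
since otherwise the two orbits would be joined by a broken geodesic of length $s_0$.
So this vector has no component normal to $M$.
By Lemma~\ref{lem:tangent}, $c$ lies in $M$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hypersurface} and \ref{thm:transitive}]
Let $M$ be normally transitive, and let $B$ be a component of a tube
of small radius around $M$.
If $M$ is an orbit of $G$, then $G$ is transitive on $E$, so $B$ is homogeneous.
If it is not, then $B$ is isoparametric by Proposition~\ref{pro:isoparametric}.
The set $P$ of points farthest from $M$ then consists of one or both
focal submanifolds of $B$, and $G^0$ is transitive on each component of $P$
by Lemma~\ref{lem:soul}.
In both cases Theorem~\ref{thm:KW} applies to $B$.
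If the codimension of $M$ is at least two, then $M$ is one focal submanifold of $B$
and $P$ is the other. This proves Theorem~\ref{thm:transitive}.

Let $M$ be a hypersurface. It is parallel to $B$, hence isoparametric.
A reflection of $M$ exchanges its two sides, and with them the two focal submanifolds.
So the two multiplicities are equal, which excludes $(8,7)$ and $(3,4r-4)$.
Thus $M$ is a principal orbit of an $s$-representation of rank two.
If the representation is reducible, $M$ is a hypersphere or a product of two spheres,
and austerity leaves only (1) and (2).
If it is irreducible, Theorem~\ref{thm:IST} gives (3).
Conversely (1) is clearly weakly reflective, and so are (2) and (3) by \cite{IST}.
\end{proof}

\begin{ex}\label{ex:OT}\rm
For $r\ge2$ let $M$ be the set of unit vectors $(u,v)\in\mathbf H^r\oplus\mathbf H^r$
with $\sum u_i\bar v_i=0$.
This is an inhomogeneous focal submanifold with multiplicities $(3,4r-4)$ \cite{FKM}.
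Given $(u,v)\in M$ and $a,b\in Sp(1)$, there is $g\in Sp(r)$ with $aug=u$ and $bvg=v$.
The isometry $(u',v')\mapsto(au'g,bv'g)$ preserves $M$, fixes $(u,v)$,
and acts on the normal space $\mathbf H$ by $q\mapsto aq\bar b$.
Hence $M$ is normally transitive.
\end{ex}

\section{Weakly reflective orbits of codimension two}

A weakly reflective submanifold of codimension two which does not span $V$
is a weakly reflective hypersurface of a great hypersphere,
and so is given by Theorem~\ref{thm:hypersurface}.
We therefore consider orbits which span $V$.

Write $\mathbf H=\mathbf C\oplus\mathbf C\mathbf j$, and consider the Hopf map
$$
\pi:S^7\subset\mathbf H^2\to S^4\subset\mathbf R\oplus\mathbf H,\qquad
\pi(u,v)=(|u|^2-|v|^2,\ 2v\bar u).
$$
Let $T=\{(0,z+w\mathbf j)\mid |z|=|w|=1/\sqrt2\}$ be the Clifford torus in
the equator of $S^4$, and put
$$
X^5=\pi^{-1}(T).
$$
Lifting submanifolds of $S^4$ by $\pi$ is a construction which Miyaoka-Ozawa \cite{MO}
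used to produce taut submanifolds.

\begin{thm}\label{thm:codim2}
Let $M\subset S$ be a connected orbit of codimension two of an arbitrary
compact subgroup of $O(V)$, and assume that $M$ spans $V$.
Then $M$ is weakly reflective if and only if it is one of the following:
\begin{enumerate}
\item a singular orbit of an $s$-representation of rank two,
\item congruent to $X^5\subset S^7$ {\rm (Proposition~\ref{pro:X})}.
\end{enumerate}
\end{thm}

\begin{pro}\label{pro:X}
$X^5$ is a weakly reflective orbit which spans $\mathbf R^8$.
It is not an orbit of any $s$-representation,
and it is not focal to an isoparametric hypersurface.
\end{pro}

\begin{proof}
Let $U(1)\times U(1)\times Sp(1)$ act by $(u,v)\mapsto(au\bar c,bv\bar c)$.
Writing $2v\bar u=z+w\mathbf j$, we see that $(z,w)$ is sent to $(b\bar az,baw)$.
So $X^5$ is an orbit. It spans $\mathbf R^8$, because the two summands $\mathbf H$
are inequivalent irreducible modules.
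It is the regular zero set in $S^7$ of the invariant functions
$$
F_1=|u|^2-|v|^2,\qquad F_2=|z|^2-|w|^2.
$$
The isometry $(u,v)\mapsto(\mathbf jv,u)$ sends $(z,w)$ to $(-w,-\bar z)$,
so it changes the signs of both $F_1$ and $F_2$.
Composing it with an element of the group, we obtain an isometry which fixes
a given point of $X^5$ and still changes both signs.
It acts as $-1$ on the normal plane. Hence $X^5$ is weakly reflective.

The normal geodesics of $X^5$ project to those of $T$, with doubled speed.
Since $T=-T$, they all return to $X^5$ at the time $\pi/2$.
Those whose projections lie in the equator return already at the time $\pi/4$,
and the others do not.
For a focal submanifold of an isoparametric hypersurface,
the first return time is the same in all directions.
So $X^5$ is not one, and in particular it is not an orbit in rank two.
In rank three an orbit of codimension two is principal, and meets each
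of its normal $2$-spheres in a finite set.
But $X^5$ meets them in a set which contains a circle.
\end{proof}

The orbits in (1) are normally transitive, hence weakly reflective.
For the converse, let $M$ be a weakly reflective orbit as in
Theorem~\ref{thm:codim2}, and fix $x\in M$.
The group $G^0$ is transitive on $M$.
If the image of $G_x$ in $O(T_x^\perp M)=O(2)$ is infinite,
then $G$ acts on $S$ with cohomogeneity one, and (1) holds by \cite{HsL}.

From now on we assume that this image is finite.
Then $G^0$ has cohomogeneity three on $V$.
A plane is not a finite union of lines, so there is $\sigma\in G_x$ with
$$
\sigma|_{T_x^\perp M}=-1.
$$
Representations of cohomogeneity three were classified by Straume \cite{Straume}.
Gorodski-Olmos \cite{GO} use this classification to study a different symmetry
condition on orbits of codimension two. We need only its irreducible part.

\begin{lem}\label{lem:double}
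There is no normal subgroup $K$ of $G^0$, normalized by $\sigma$,
for which $V$ is the sum of two copies of one of the following representations:
$Spin(9)$ on $\mathbf R^{16}$, $SU(r)$ on $\mathbf C^r$ with $r\ge3$,
or $Sp(r)$ on $\mathbf H^r$ with $r\ge2$.
\end{lem}

\begin{proof}
Suppose that there is one. Write $V=\mathbf F^r\oplus\mathbf F^r$, and put
$d=\dim_{\mathbf R}\mathbf F$ and
$$
\varphi(u,v)=(|u|^2-|v|^2)^2+4|\langle u,v\rangle_{\mathbf F}|^2.
$$
Up to a factor, $\varphi(p)$ is the squared norm of the projection of $p\otimes p$
to the traceless symmetric endomorphisms commuting with $K$.
So $\varphi$ is invariant under $G^0$ and $\sigma$.
The gradient of $\varphi|_S$ at $x$ is thus a normal vector fixed by $\sigma$,
and vanishes. Hence $M$ lies in the critical set of $\varphi|_S$.

We have $\varphi=(\lambda_1-\lambda_2)^2$, where $\lambda_1,\lambda_2$ are the
eigenvalues of the Gram matrix of $u,v$.
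So the critical set consists of $\varphi^{-1}(0)$ and $\varphi^{-1}(1)$,
whose codimensions in $S$ are $d+1$ and $d(r-1)\ge4$.
Therefore $d=1$, and $M$ is the Stiefel manifold of orthonormal pairs
in $\mathbf R^{16}$, suitably scaled.
This is a singular orbit of the cohomogeneity one action of $SO(2)\times SO(16)$,
contrary to our assumption.
\end{proof}

\begin{lem}\label{lem:split}
We have $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are inequivalent irreducible
$G^0$-modules of the same dimension $l\ge3$, exchanged by $\sigma$.
Moreover $M\subset S_1\times S_2$, where $S_i\subset V_i$ is the sphere
of radius $1/\sqrt2$.
\end{lem}

\begin{proof}
Suppose that $G^0$ is irreducible.
If it is polar, then by Dadok \cite{Dadok} $M$ is a principal orbit of an irreducible
$s$-representation of rank three, which contradicts Theorem~\ref{thm:IST}.
The non-polar irreducible representations of cohomogeneity three
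of connected groups are (\cite{Straume}, \cite{GOT})
$$
\begin{array}{ll}
SO(2)\times Spin(9)&\mbox{on }\mathbf R^2\otimes_{\mathbf R}\mathbf R^{16},\\
U(2)\times Sp(r)&\mbox{on }\mathbf C^2\otimes_{\mathbf C}\mathbf C^{2r}\quad(r\ge2),\\
SU(2)\times Sp(r)&\mbox{on }S^3(\mathbf C^2)\otimes_{\mathbf H}\mathbf C^{2r}\quad(r\ge2).
\end{array}
$$
In each case the last factor is the only simple factor of rank at least two,
so $\sigma$ normalizes it. This contradicts Lemma~\ref{lem:double}.

Hence the space $\mathcal B$ of traceless symmetric endomorphisms commuting
with $G^0$ is not zero. Consider the map
$$
\mathcal B\to T_x^\perp M,\qquad Q\mapsto Qx-\langle Qx,x\rangle x.
$$
It is injective because $G^0x$ spans $V$, and it is equivariant under $\sigma$.
Thus $\dim\mathcal B\le2$ and $\sigma Q\sigma^{-1}=-Q$ for all $Q\in\mathcal B$.
It follows that $\langle Qp,p\rangle=0$ for $p\in M$.
The traceless part of $Q^2$ lies in $\mathcal B$ and commutes with $\sigma$,
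so $Q^2$ is a scalar.
In particular $\dim V=2l$ is even.
Since a minimal curve is a great circle and $M$ spans $V$, we have $l\ge3$.

If $\dim\mathcal B=2$, then $\mathcal B$ is spanned by two anticommuting involutions.
The common zero set in $S$ of their quadratic forms is the Stiefel manifold
of orthonormal pairs in $\mathbf R^l$.
It has codimension two, so it equals $M$, which is excluded as before.
Hence $\mathcal B$ is spanned by one involution.
Its two eigenspaces have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim2}]
We show that $M$ is congruent to $X^5$.
Write $x=(x_1,x_2)$. The orbits $G^0x_i\subset S_i$ are exchanged by $\sigma$,
so they have the same codimension.
Their product contains the hypersurface $M$ of $S_1\times S_2$.
Hence $G^0$ is transitive on $S_1$ and on $S_2$.

We use the classification of transitive actions on spheres
(\cite{MS}, \cite{Borel}).
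Some simple normal subgroup $K$ of $G^0$ is transitive on $S_1$.
It acts there as an orthogonal, special unitary or symplectic group,
or as $G_2$, $Spin(7)$ or $Spin(9)$, on $\mathbf R^7$, $\mathbf R^8$,
$\mathbf R^{16}$ respectively.
It acts nontrivially on $V_2$, since otherwise $G^0$ would be transitive
on $S_1\times S_2$.
If it were not transitive on $S_2$, it would act on $V_2$ as the second factor of
$Sp(r)Sp(1)$ with $l=4r\ge8$. This is impossible, as a group of rank one
is transitive on $S_1$ only for $l\le4$.

So $K$ is transitive on both spheres.
By the classification, $V_1$ and $V_2$ are equivalent real $K$-modules,
unless they are two different $8$-dimensional representations of $Spin(8)$.
In that case $K$ would be transitive on $S_1\times S_2$.
Thus $V_1\cong V_2\cong\mathbf F^r$ as $K$-modules,
where $\mathbf F$ is the commuting field.
We have $G^0=KK'$, where $K'$ is connected and acts on each $V_i$
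by unit scalars of $\mathbf F$.
Since $V_1$ and $V_2$ are inequivalent under $G^0$, we have $\mathbf F\ne\mathbf R$.
So $K$ is $SU(r)$ with $r\ge3$, or $Sp(r)$.
If $K$ has rank at least two, it is the only such simple factor of $G^0$.
Then $\sigma$ normalizes it, contrary to Lemma~\ref{lem:double}.

Therefore $V=\mathbf H^2$, the group $K=Sp(1)$ acts from the right,
and $K'\subset Sp(1)\times Sp(1)$ acts from the left.
The quotient map of $S_1\times S_2$ by $K$ is $(u,v)\mapsto q=2v\bar u\in S^3$.
The group $K'$ acts on $S^3$ by $q\mapsto bq\bar a$, with cohomogeneity one.
Its image in $SO(4)$ is thus the stabilizer of a point or a maximal torus.
In the first case $V_1$ and $V_2$ would be equivalent.
So, after conjugation, $K'=U(1)\times U(1)$,
and $M$ is the preimage of a torus $|z|=\mathrm{const}$ in $S^3$.
Finally $\sigma$ preserves $S_1\times S_2$ and exchanges the two sides of $M$ in it.
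The two solid tori therefore have equal volumes. Hence $|z|=|w|$ and $M=X^5$.
\end{proof}

\section{Miscellaneous results}

Theorem~\ref{thm:hypersurface} also determines the weakly reflective hypersurfaces
of the complex and quaternionic projective spaces and of the Cayley plane.

\begin{cor}
Let $\mathbf F=\mathbf C$ or $\mathbf H$, and $n\ge2$.
The space $\mathbf FP^n$ contains a compact connected embedded weakly reflective
hypersurface if and only if $n=2r-1$ is odd.
Such a hypersurface is congruent to
$$
\{[u:v]\mid u,v\in\mathbf F^r,\ |u|=|v|\}.
$$
The Cayley plane contains no such hypersurface.
\end{cor}

\begin{proof}
Every isometry of $\mathbf FP^n$ lifts to the unit sphere of $\mathbf F^{n+1}$,
and the group of unit scalars is transitive on the fibres.
So the preimage $\tilde M$ of a weakly reflective hypersurface is weakly reflective.
The group of unit scalars is connected and contains $-1$,
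so $-1$ preserves each side of $\tilde M$.
This excludes (1) and (3) of Theorem~\ref{thm:hypersurface},
which are bounded by sign changes of odd polynomials of degrees one and three.
In case (2) the unit scalars preserve the spans of the two factors,
which are therefore $\mathbf F$-subspaces of equal dimension.
Conversely the displayed hypersurface is an orbit, and $[u:v]\mapsto[v:u]$
is a reflection at its points with $u=v$.

A weakly reflective hypersurface of the Cayley plane would have odd dimension and
would divide the plane into two isometric domains.
The Euler characteristic of the plane would then be even, whereas it is $3$.
\end{proof}

\begin{rem}\rm
The hypotheses of Theorem~\ref{thm:hypersurface} cannot be omitted.
Lawson's compact immersed surfaces
$(s,t)\mapsto(e^{\sqrt{-1}ms}\cos t,\ e^{\sqrt{-1}ns}\sin t)$ in $S^3$ \cite{Lawson}
are invariant under the half-turns about their rulings,
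and these reverse the normal along the ruling.
So embeddedness is needed.
The regular parts of the determinantal hypersurfaces of \cite{CH}
show that compactness is needed.
Weak reflectivity cannot be replaced by austerity either,
since every minimal surface in $S^3$ is austere,
and there are embedded ones of every genus \cite{Lawson}.
Finally, Proposition~\ref{pro:X} shows that in Theorem~\ref{thm:transitive}
normal transitivity cannot be replaced by weak reflectivity,
even for orbits of codimension two.
\end{rem}

\end{document}
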